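\documentclass[reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent$\diamond$ \textsc{Step #1}: #2\par\noindent}
\newcommand{\topic}[1]{\par\medskip\noindent$\diamond$ \textbf{#1}\par\noindent}

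\title[Mean field limit on sparse co-evolutionary networks]{Mean field limit of interacting diffusions on sparse co-evolutionary networks under a sharp degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adaptive networks are often sparse, and their degrees can be very uneven. Existing mean-field limits for general non-linear plasticity, however, concern dense networks. In this paper we derive the limit under two conditions on the initial weights: a Lindeberg condition, and an Osgood bound on the total weight attached to small sets of agents. They allow any diverging number of neighbors, random weights that are merely integrable, and degrees with exponential tails. The weights may also be driven by Brownian noise. The limit is a path-dependent McKean-Vlasov system on a network made of a probability-graphon and a concentration measure. Both conditions are sharp. In particular, for every modulus violating the Osgood condition the empirical measure can remain random, which rules out an extension suggested by Jabin, Poyato and Soler for static weights. We also identify the limit in cut distance of the evolving random network itself.
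\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In many large populations, agents interact through a network that they reshape as they evolve. Synapses respond to the activity of the neurons they join, and social ties respond to opinions. In such networks an agent is usually linked to a vanishing fraction of the population, and some agents carry far more weight than others. It is therefore natural to ask how sparse and how uneven an adaptive network can be while still admitting a mean-field description.

We study this question for the system
\begin{equation}\label{eq:system}
\begin{aligned}
&dX_i=\sum_{j=1}^N w_{ij}\,K(X_i,X_j)\,dt+\sqrt{2\nu}\,dW_i,\\
&dw_{ij}=\frac1N\Gamma(X_i,X_j,Nw_{ij})\,dt+\frac1N\Sigma(X_i,X_j,Nw_{ij})\,dB_{ij},\\
&X_i(0)=X_{i,0},\qquad w_{ij}(0)=w_{ij,0},
\end{aligned}
\end{equation}
on a time interval $[0,T]$. Here $X_i\in\R^d$, $w_{ij}\in\R$ and $\nu\ge0$. The Wiener processes $W_i$, $B_{ij}$ are independent of each other and of the initial data. The size $N$ ranges over an infinite set of integers and is omitted from the notation when possible. For $\Sigma=0$ this is the model of Cabrera-Nyst and Poyato \cite{CP}, whose main theorem we extend.

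\subsection{Review of earlier results}\leavevmode

\topic{Dense co-evolutionary networks.}
In \cite[Theorem 6.1]{CP} the plasticity $\Gamma$ is globally Lipschitz, the initial data are independent, the states have bounded moments of order $2+\delta$, and
\begin{equation}\label{eq:dense}
\sup_N\max_{i,j}N|w_{ij,0}|\le W\quad\text{almost surely}.
\end{equation}
Up to a subsequence and a relabeling, the system then converges to a path-dependent McKean-Vlasov system on a probability-graphon, in the sense of \cite{ADW,LS10}. The \emph{expected} network converges in cut distance, and the random network converges narrowly.

For affine plasticity and bounded weights, Zhou \cite{Zhou} had proved a quantitative cut-distance estimate for the random network. Fournier and Zhou \cite{FZ} treat non-linear weights driven by Brownian noise. Their initial data form an exchangeable dissociated array, their coefficients are bounded, and, when the weights enter the drift linearly, $Nw_{ij,0}$ is sub-Gaussian. See also \cite{Ayi,Throm} for deterministic dynamics.

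\topic{Sparse static networks.}
Kuehn and Xu \cite{KX} derived Vlasov equations from discretizations of a prescribed digraph measure. For $\Gamma=\Sigma=0$, convolution kernels and regular initial densities, Jabin, Poyato and Soler \cite{JPS} obtained a subsequential limit for all deterministic weights such that
\begin{equation}\label{eq:JPS}
\max_i\sum_j(|w_{ij}|+|w_{ji}|)=O(1),\qquad \max_{i,j}|w_{ij}|=o(1).
\end{equation}
After their Theorem 1.1 they suggest that \eqref{eq:JPS} could be relaxed, for some $p>1$, to
\begin{equation}\label{eq:JPSp}
\frac1N\sum_i\Big(\sum_j|w_{ij}|\Big)^p=O(1),\qquad \frac1N\sum_i\max_j|w_{ij}|^{1/p}=o(1).
\end{equation}

\topic{Sparse co-evolutionary networks.}
The results we know of concern specific rules. Gkogkas, Kuehn and Xu \cite{GKX} consider a Kuramoto model with linearly relaxing weights on digraph measures. Ryszewska \cite{Rys} works with bounded row and column sums, for a model in which all the weights issued from an agent are multiplied by a common factor. We are not aware of a result for general non-linear plasticity under \eqref{eq:JPS}.

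\subsection{The main result}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(s)\ge s$. It is an \emph{Osgood modulus} if $\int_0^1ds/\omega(s)=\infty$. We write $\Lambda(x):=\min(|x|,|x|^2)$.

\begin{assumption}[On the kernel]\label{as:K}
The function $K:\R^d\times\R^d\to\R^d$ is bounded by $L$ and $L$-Lipschitz.
\end{assumption}

\begin{assumption}[On the weight dynamics]\label{as:G}
Each $G\in\{\Gamma,\Sigma\}$ satisfies
\begin{equation}\label{eq:G}
\begin{gathered}
|G(x,y,w)|\le L(1+|w|),\qquad |G(x,y,w)-G(x,y,w')|\le L|w-w'|,\\
|G(x,y,w)-G(x',y',w)|\le L(1+|w|)(|x-x'|+|y-y'|).
\end{gathered}
\end{equation}
\end{assumption}

\begin{assumption}[On the initial weights]\label{as:w}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Degree bound)} For some Osgood modulus $\omega$, all $N$ and all $S\subset\{1,\dots,N\}$,
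\begin{equation}\label{eq:degree}
\frac1N\sum_{i\in S}\deg_i\le\omega\Big(\frac{|S|}N\Big),\qquad \deg_i:=\sum_{j}\E\big(|w_{ij,0}|+|w_{ji,0}|\big).
\end{equation}
\item \textbf{(Lindeberg condition)}
\begin{equation}\label{eq:lindeberg}
\lim_{N\to\infty}\frac1N\sum_{i,j}\E\,\Lambda(w_{ij,0})=0.
\end{equation}
\end{enumerate}
\end{assumption}

\begin{assumption}[On the law of the initial data]\label{as:X}
The states $X_{i,0}$ and the pairs $(w_{ij,0},w_{ji,0})$, $i\le j$, are mutually independent. The measures $\frac1N\sum_i\Law(X_{i,0})$ are tight.
\end{assumption}

Both \eqref{eq:dense} and \eqref{eq:JPS} imply Assumption \ref{as:w} with $\omega(s)=Cs$. If $\frac1N\sum_ie^{\alpha\deg_i}$ is bounded for some $\alpha>0$, Jensen's inequality gives \eqref{eq:degree} with the Osgood modulus $Cs\log(e+1/s)$.

On a sparse network the weight is carried by edges with $N|w_{ij,0}|\to\infty$, which a probability-graphon does not see. We therefore give each edge the mass $\frac1N+|w_{ij,0}|$, and regard $Nw_{ij,0}$ as a mark in a compactification $E$ of $\R$. The limiting network is a family of finite measures $Q^\xi(d\xi',de)$ on $[0,1]\times E$, and the limiting system is
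\begin{equation}\label{eq:limit}
\begin{aligned}
&dX(t,\xi)=\iint\Phi_t(X(\cdot,\xi),\gamma,e)\,K(X(t,\xi),\gamma(t))\,\mu^{\xi'}(d\gamma)\,Q^\xi(d\xi',de)\,dt+\sqrt{2\nu}\,dW(t,\xi),\\
&X(0,\xi)\sim\mu_0^\xi,\qquad \mu^\xi=\Law(X(\cdot,\xi)),\qquad\xi\in[0,1].
\end{aligned}
\end{equation}
Here $\Phi_t(\gamma,\gamma',e)$, defined in \eqref{eq:F}, is the expected weight per unit mass of an edge with mark $e$ whose endpoints follow the paths $\gamma$ and $\gamma'$. In informal terms, we prove the following.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:K}--\ref{as:X} hold. After a deterministic permutation of the agents, and along a subsequence, the laws of the initial data converge to a pair $(\mu_0,Q)$ for which \eqref{eq:limit} has a unique solution $\mu$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item the empirical measures of the agents and of the weighted edges converge, on path space, to those of \eqref{eq:limit};
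\item $Q$ splits into a part given by a probability-graphon and a part carried by infinite marks, and the latter vanishes when the $Nw_{ij,0}$ are uniformly integrable;
\item the network decorated by the trajectories $Nw_{ij}(\cdot)$ converges in cut distance. Its expectation converges to a probability-graphon on $[0,1]$, and the random network converges to a probability-graphon whose labels are pairs $(\xi,\gamma)$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{th:marked} and \ref{th:cut}. They contain \cite[Theorem 6.1]{CP}. The first of them also covers plasticity that acts non-linearly on the edges of a given sparse graph. Independence of the data is removed in Corollary \ref{cor:dependent}. Neither part of Assumption \ref{as:w} can be weakened, in the following sense.

\begin{theorem}\label{th:sharp}
Let $d=2$, $\nu=0$ and $\Gamma=\Sigma=0$.
\begin{enumerate}[label=(\roman*)]
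\item Let $\omega$ be any modulus with $\int_0^1ds/\omega(s)<\infty$. There are a kernel $K(x,y)=k(x-y)$ with $k\in C_c^\infty$, deterministic weights satisfying \eqref{eq:degree} and \eqref{eq:lindeberg}, and independent initial states with densities in a fixed finite subset of $C_c^\infty$, such that for every $T>0$ no subsequence of $\frac1N\sum_i\delta_{X_i(T)}$ converges in probability to a deterministic measure.
\item There are a kernel as in Assumption \ref{as:K} and i.i.d.\ initial states with the following property. For any deterministic weights satisfying Assumption \ref{as:w}(i), the convergence \eqref{eq:conv-agents} to a solution of \eqref{eq:limit} implies \eqref{eq:lindeberg}.
\end{enumerate}
\end{theorem}

The construction in (i) also shows that \eqref{eq:JPS} cannot be replaced by \eqref{eq:JPSp} in \cite[Theorem 1.1]{JPS}; see Remark \ref{rem:JPS}.

As in \cite{CP}, the proof combines propagation of independence, stability and compactness, but the cut distance is no longer available to drive it. We use instead that, once the agents are suitably ordered, the \emph{rows} of the network are strongly compact in the label (Proposition \ref{prop:compact}), and that \eqref{eq:limit} is continuous for this convergence. Unbounded and noisy weights are handled by averaging the error over the agents, so that the weights enter only through the degrees, which concentrate.

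Some features of earlier works are not covered. We do not treat the state-dependent diffusion of \cite{FZ} or the non-local weight dynamics of \cite{Ayi,Rys}. We give a rate for the propagation of independence, but no analogue of the cut-distance rate of \cite{Zhou}.

Section \ref{sec:prelim} sets up the framework and proves compactness. Sections \ref{sec:indep}, \ref{sec:wp} and \ref{sec:stab} deal with propagation of independence, well-posedness and stability. Theorem \ref{th:main} is proved in Section \ref{sec:proof}. Section \ref{sec:special} contains examples, dependent data and the proof of Theorem \ref{th:sharp}.

\medskip\noindent\textbf{Notation:}\\
We set $[N]=\{1,\dots,N\}$, $I=[0,1]$, $I_i=[\frac{i-1}N,\frac iN)$ and $\br u=1+|u|$. Vectors and matrices indexed by $[N]$ are identified with step functions on $I$ and $I^2$. On $\C^d=C([0,T],\R^d)$ we use $\|\gamma\|_t=\max_{s\le t}|\gamma(s)|$ and $\rho_t(\gamma,\tilde\gamma)=1\wedge\|\gamma-\tilde\gamma\|_t$. Products carry the sum of the distances.

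We write $m[f]=\int f\,dm$. The set $\BL_1$ consists of the $1$-Lipschitz functions bounded by $1$, and $d_\BL(m,m')=\sup_{f\in\BL_1}|m[f]-m'[f]|$. This distance metrizes narrow convergence of finite measures on a Polish space. For probability measures it lies between $\mathsf W$ and $2\mathsf W$, where $\mathsf W$ is the transport distance for the metric truncated at $1$. The usual Wasserstein distance is $\mathcal W_p$. A Borel family $(m^\xi)_{\xi\in I}$ is identified with the measure $d\xi\,m^\xi$, and
\[
d_{\BL,1}(m,\tilde m):=\int_0^1d_\BL(m^\xi,\tilde m^\xi)\,d\xi\ \ge\ d_\BL(m,\tilde m).
\]
Constants $C\ge1$ may depend on $L$, $T$, $d$, $\nu$, $\omega$ and on moment exponents, but not on $N$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Marked systems}\label{sec:marked}
It is convenient to work with a model more general than \eqref{eq:system}. Fix a compact metric space $E$ of \emph{marks}, a continuous map $v_0:E\to[-1,1]$, and functions $(\Gamma_e,\Sigma_e)_{e\in E}$ that satisfy \eqref{eq:G} and are pointwise continuous in $e$. Given random masses $a_{ij}\ge0$ and marks $e_{ij}\in E$, the \emph{marked system} is
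\begin{equation}\label{eq:marked}
\begin{aligned}
&dX_i=\sum_ja_{ij}v_{ij}K(X_i,X_j)\,dt+\sqrt{2\nu}\,dW_i, &&X_i(0)=X_{i,0},\\
&dv_{ij}=\Gamma_{e_{ij}}(X_i,X_j,v_{ij})\,dt+\Sigma_{e_{ij}}(X_i,X_j,v_{ij})\,dB_{ij},\quad &&v_{ij}(0)=v_0(e_{ij}).
\end{aligned}
\end{equation}
The data $(X_{i,0},a_{ij},e_{ij})$ generate a $\sigma$-field $\mathcal F_0$, which is independent of the noises. Given $\mathcal F_0$, the coefficients are locally Lipschitz with linear growth, so there is a unique strong solution. Our hypotheses are:
\begin{enumerate}[label=(H\arabic*)]
\item The $X_{i,0}$ and the quadruples $(a_{ij},e_{ij},a_{ji},e_{ji})$, $i\le j$, are mutually independent.
\item The degrees $\kappa_i:=\sum_j\E(a_{ij}+a_{ji})$ satisfy $\frac1N\sum_{i\in S}\kappa_i\le\omega(|S|/N)$ for all $S\subset[N]$, with a fixed Osgood modulus $\omega$.
\item $\eta_N:=\frac1N\sum_{i,j}\E\Lambda(a_{ij})\to0$.
\item The measures $\frac1N\sum_i\Law(X_{i,0})$ are tight.
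\end{enumerate}
Applying (H2) to level sets and using the concavity of $\omega$, we get
\begin{equation}\label{eq:layer}
\frac1N\sum_i\kappa_if_i\le\omega\Big(\frac1N\sum_if_i\Big),\qquad f\in[0,1]^N.
\end{equation}

To write \eqref{eq:system} in this form we compactify the weights, in the manner of DiPerna and Majda \cite{DM}. The set $\mathcal A$ of functions satisfying \eqref{eq:G} is compact and metrizable for locally uniform convergence. It is stable under $G\mapsto G^{(\lambda)}$ for $\lambda\ge1$, where $G^{(\lambda)}(x,y,v)=G(x,y,\lambda v)/\lambda$. Let $E$ be the closure in $[-1,1]\times\mathcal A^2$ of the image of
\[
u\in\R\longmapsto\big(u/\br u,\ \Gamma^{(\br u)},\ \Sigma^{(\br u)}\big),
\]
and let $(v_0(e),\Gamma_e,\Sigma_e)$ be the coordinates of $e\in E$. This map identifies $\R$ with the open set $\{\theta>0\}$, where $\theta:=1-|v_0|$, and $\theta(u)=1/\br u$. We put $E_\infty=\{\theta=0\}$. If $\Gamma^{(\lambda)}$ and $\Sigma^{(\lambda)}$ converge as $\lambda\to\infty$, then $E$ is just $[-\infty,\infty]$. With
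\begin{equation}\label{eq:embed}
a_{ij}=\frac1N+|w_{ij,0}|,\qquad e_{ij}=Nw_{ij,0},\qquad v_{ij}=\frac{w_{ij}}{a_{ij}},
\end{equation}
system \eqref{eq:system} becomes \eqref{eq:marked}. Assumptions \ref{as:w} and \ref{as:X} give (H1)--(H4), with the Osgood modulus $\omega(s)+2s$; for (H3) use Lemma \ref{lem:Lambda}(i) below.

\subsection{Basic estimates}
Let $B$ be a Wiener process for a filtration $(\mathcal F_t)$, let $e$ be an $\mathcal F_0$-measurable mark, and let $Y,Z$ be continuous adapted processes. Consider
\begin{equation}\label{eq:edge}
dv=\Gamma_e(Y,Z,v)\,dt+\Sigma_e(Y,Z,v)\,dB,\qquad v(0)=v_0(e).
\end{equation}
For deterministic inputs $(\gamma,\gamma',e)$ we denote the solution by $V^{\gamma,\gamma',e}$ and its law by $P^{\gamma,\gamma',e}$, and we set
\begin{equation}\label{eq:F}
\Phi_t(\gamma,\gamma',e):=\E V^{\gamma,\gamma',e}(t),\qquad F_t(\gamma,\gamma',e):=\Phi_t(\gamma,\gamma',e)K(\gamma(t),\gamma'(t)).
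\end{equation}

\begin{lemma}[Edge dynamics]\label{lem:edge}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $v,\bar v$ solve \eqref{eq:edge} with inputs $(Y,Z,e)$ and $(\bar Y,\bar Z,e)$. Then $\E[\|v\|_T^p\,|\,\mathcal F_0]\le C$ for each $p<\infty$, and
\[
\E\big[\|v-\bar v\|_t^2\,\big|\,\mathcal F_0\big]\le C\,\E\big[(1+\|\bar v\|_T)^2\big(\rho_t(Y,\bar Y)^2+\rho_t(Z,\bar Z)^2\big)\,\big|\,\mathcal F_0\big].
\]
\item The maps $P$ and $F$ are continuous in all their arguments, $|F|\le C$, and
\begin{equation}\label{eq:FLip}
|F_t(\gamma,\gamma',e)-F_t(\tilde\gamma,\tilde\gamma',e)|\le C\big(\rho_t(\gamma,\tilde\gamma)+\rho_t(\gamma',\tilde\gamma')\big).
\end{equation}
\item The solution $v$ is almost surely a measurable function of $(Y,Z,e,B)$. If $(Y,Z,e)$ is measurable for a $\sigma$-field $\mathcal H$ independent of $B$, the law of $v$ given $\mathcal H$ is $P^{Y,Z,e}$.
\end{enumerate}
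\end{lemma}

\begin{proof}
The bounds in \eqref{eq:G} combine into
\[
|G(x,y,v)-G(\bar x,\bar y,\bar v)|\le L|v-\bar v|+2L(1+|\bar v|)\big(1\wedge|x-\bar x|+1\wedge|y-\bar y|\big).
\]
Then (i) follows from the Burkholder-Davis-Gundy and Gr\"onwall inequalities. For $V=V^{\gamma,\gamma',e}$ the same inequalities give
\[
\E\|V^{\gamma,\gamma',e'}-V\|_T^2\le C|v_0(e')-v_0(e)|^2+C\sum_{G\in\{\Gamma,\Sigma\}}\E\int_0^T|(G_{e'}-G_e)(\gamma,\gamma',V)|^2\,dt,
\]
which tends to $0$ as $e'\to e$ by dominated convergence. Together with (i) and Assumption \ref{as:K}, this gives (ii). For (iii), the Euler approximations of \eqref{eq:edge} are the same Borel functions of $(Y,Z,e,B)$ for random and for deterministic inputs, and in both cases they converge uniformly in probability.
\end{proof}

In the setting \eqref{eq:embed}, the process $U^{\gamma,\gamma',u}:=\br uV^{\gamma,\gamma',u}$ solves $dU=\Gamma(\gamma,\gamma',U)dt+\Sigma(\gamma,\gamma',U)dB$ with $U(0)=u$. By Lemma \ref{lem:edge}(i) and the Lipschitz continuity in $w$,
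\begin{equation}\label{eq:U}
\E\|U^{\gamma,\gamma',u}-U^{\tilde\gamma,\tilde\gamma',\tilde u}\|_T\le C|u-\tilde u|+C\br u\big(\rho_T(\gamma,\tilde\gamma)+\rho_T(\gamma',\tilde\gamma')\big).
\end{equation}

Part (iii) of the next lemma is an inequality of von Bahr-Esseen type \cite{vBE}. It replaces the usual variance computation.

\begin{lemma}\label{lem:Lambda}
Let $x,y\in\R^n$, $a\ge0$ and $D\in[0,1]$, and let $Y,Y_j$ be integrable random vectors.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda(x+y)\le4\Lambda(x)+4\Lambda(y)$, $\ \Lambda(ax)\le\Lambda(a)(1+|x|^2)$, and $D|x|\le D^2+\Lambda(x)$.
\item $\Lambda(\E Y)\le2\,\E\Lambda(Y)$.
\item If the $Y_j$ are independent, then $\E\Lambda\big(\sum_j(Y_j-\E Y_j)\big)\le48\sum_j\E\Lambda(Y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is elementary. Let $h(x)=|x|^2$ for $|x|\le1$ and $h(x)=2|x|-1$ otherwise. Then $h$ is convex and $\Lambda\le h\le2\Lambda$, which gives (ii). Since $\nabla h$ is bounded by $2$ and $2$-Lipschitz, $h(x+y)\le h(x)+\nabla h(x)\cdot y+4\Lambda(y)$. Adding the centered variables one at a time, we bound the left side of (iii) by $4\sum_j\E\Lambda(Y_j-\E Y_j)$. Now use (i) and (ii).
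\end{proof}

For $\eps>0$ define $y_t(\eps)\ge\eps$ by $\int_\eps^{y_t(\eps)}ds/\omega(s)=t$, and put $y_t(0)=0$. The Osgood condition says that $y_t(\eps)\to0$ as $\eps\to0$. We recall Osgood's lemma \cite[Chapter 3]{BCD}: for bounded measurable $D\ge0$ and $\eps\geq0$,
\begin{equation}\label{eq:osgood}
D(t)\le\eps+C\int_0^t\omega(D(s))\,ds\ \text{ on }[0,T]\quad\Longrightarrow\quad D\le y_{CT}(\eps)\ \text{ on }[0,T].
\end{equation}
Indeed, the right side $z$ of the hypothesis satisfies $z'\le C\omega(z)$.

\subsection{Probability-graphons}
Let $(\Theta,m)$ be a standard probability space. For a bounded kernel $G$ on $\Theta^2$ put
\[
\|G\|_{\square,m}=\sup_{|\phi|,|\psi|\le1}\Big|\iint G(z,z')\phi(z)\psi(z')\,m(dz)m(dz')\Big|.
\]
A \emph{probability-graphon} is a measurable map $p:\Theta^2\to\mathcal P(\mathcal Y)$, with $\mathcal Y$ Polish. We set
\[
d_{\square,m}(p,p')=\sup_{f\in\BL_1(\mathcal Y)}\|p[f]-p'[f]\|_{\square,m},
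\]
and omit $m$ when it is Lebesgue measure on $I$. Up to a factor $4$, this is the labeled cut distance of \cite{CP}. For probability-graphons on two spaces, the unlabeled distance $\delta_\square$ is the infimum of $d_{\square,\pi}$ over all couplings $\pi$ of these spaces.

Let $S\subset\mathcal Y$ be compact and $\eps>0$. By the Arzel\`a-Ascoli theorem, some finite set $\mathcal N\subset\BL_1$ is $\eps$-dense in $\BL_1$ for the uniform norm on $S$. Hence
\begin{equation}\label{eq:net}
d_{\square,m}(p,p')\le\max_{f\in\mathcal N}\|p[f]-p'[f]\|_{\square,m}+2\eps+2\iint(p+p')(\mathcal Y\setminus S)\,dm\,dm.
\end{equation}

We also use the weak regularity lemma of Frieze and Kannan \cite{FK}. For each $\eps>0$ there is $n(\eps)$ such that every matrix in $[-1,1]^{N\times N}$ is within $\eps$, in cut norm, of its block average over some partition of $[N]$ into at most $n(\eps)$ classes.

\subsection{Limiting networks and compactness}

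\begin{definition}
An \emph{$\omega$-network} is a Borel family $Q=(Q^\xi)_{\xi\in I}$ of finite measures on $I\times E$ such that
\begin{equation}\label{eq:network}
\int_0^1\!\!\int\big(f(\xi)+f(\xi')\big)\,Q^\xi(d\xi',de)\,d\xi\le\omega\Big(\int_0^1f\Big)\quad\text{for all Borel }f:I\to[0,1].
\end{equation}
\end{definition}

These are marked versions of the digraph measures of \cite{KX} and of the extended graphons of \cite{JPS}, with possibly unbounded degrees. The row masses $r(\xi)=Q^\xi(I\times E)$ are uniformly integrable over all $\omega$-networks, because \eqref{eq:network} and Markov's inequality give
\begin{equation}\label{eq:UI}
\int_0^1r\le\omega(1),\qquad\int_{\{r>n\}}r\le\omega(\omega(1)/n).
\end{equation}
The \emph{datum} of a marked system is the deterministic pair $(\bar\mu_0^N,Q^N)$ given, for $\xi\in I_i$, by
\[
\bar\mu_0^{N,\xi}=\Law(X_{i,0}),\qquad Q^{N,\xi}(d\xi',de)=\sum_jN\one_{I_j}(\xi')\,d\xi'\ \E[a_{ij}\delta_{e_{ij}}](de).
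\]
By \eqref{eq:layer}, $Q^N$ is an $\omega$-network under (H2).

The next proof orders the agents along nested partitions, as Lov\'asz and Szegedy do for graphons \cite{LS07}. The partitions come from an approximate color refinement (see \cite{GR} for color refinement of graphons). Related devices are the rearrangement of countably many functions of the label in \cite{JPS} and the construction of limit operators in \cite{BS}.

\begin{proposition}[Compactness]\label{prop:compact}
The agents of each marked system can be relabeled, by a rule that depends measurably on its datum only, so that the following holds. Every sequence of relabeled data satisfying (H2) and (H4) has a subsequence along which
\begin{equation}\label{eq:data}
d_{\BL,1}(\bar\mu_0^N,\mu_0)+d_{\BL,1}(Q^N,Q)\to0,
\end{equation}
for some Borel family $\mu_0$ in $\mathcal P(\R^d)$ and some $\omega$-network $Q$.

If matrices $M^{N,l}\in[-1,1]^{N\times N}$, $l\ge1$, are also given and the relabeling may depend on them, one can require in addition that each relabeled $M^{N,l}$ converges in cut norm.
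\end{proposition}

\begin{proof}
Fix a sequence $(g_l)$ uniformly dense in $C_c(\R^d;[0,1])$, and a sequence $(h_l)$ dense in $C(E;[0,1])$ with $h_1=1$. For $A\subset[N]$ put $u_{A,l}(i)=\sum_{j\in A}\E[a_{ij}h_l(e_{ij})]$.

\step1{The relabeling.}
Starting from $\Pi_0=\{[N]\}$, we build partitions $\Pi_k$ of $[N]$, each refining the previous one, such that:
\begin{enumerate}[label=(\alph*)]
\item every class of $\Pi_k$ has at most $\lceil N/k\rceil$ elements;
\item on every class of $\Pi_k$, the functions $i\mapsto\E g_l(X_{i,0})$ and $i\mapsto k\wedge u_{A,l}(i)$ oscillate by at most $1/k$, for all $l\le k$ and $A\in\Pi_0\cup\dots\cup\Pi_{k-1}$;
\item for $l\le k$, the matrix $M^{N,l}$ (if given) is within $1/k$ in cut norm of a $[-1,1]$-valued matrix that is constant on products of classes of $\Pi_k$.
\end{enumerate}
For (a), cut each class of $\Pi_{k-1}$ into at most $k$ pieces. For (b), split further according to the integer parts of $k$ times the listed functions. For (c), intersect with the partitions given by the weak regularity lemma. By induction, $|\Pi_k|\le m_k$ with $m_k$ depending only on $k$.

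The partitions are nested and consist of singletons for $k\ge N$. So we can relabel the agents so that every class of every $\Pi_k$ consists of consecutive integers. Breaking ties by the original order makes the rule defined by (a) and (b) measurable.

\step2{Total boundedness.}
For fixed $m$ and $R$, the functions on $I$ that are bounded by $R$ and constant on each of at most $m$ intervals covering $I$ form a compact subset of $L^1$. The same holds on $I^2$ for products of such intervals. Hence (b) shows that the functions $\xi\mapsto\bar\mu_0^{N,\xi}[g_l]$ are totally bounded in $L^1(I)$, and (c) shows that the $M^{N,l}$ are totally bounded in cut norm.

Let $\psi:I\to[0,1]$ be Lipschitz, let $\psi_j$ be its mean on $I_j$, and consider
\[
u^N(\xi):=Q^{N,\xi}[\psi\otimes h_l]=\sum_j\psi_j\,\E[a_{ij}h_l(e_{ij})],\qquad\xi\in I_i.
\]
By (a), on each $A\in\Pi_k$ the numbers $\psi_j$ are within $\mathrm{Lip}(\psi)/k$ of a constant $\psi_A\in[0,1]$. Therefore
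\[
\Big\|u^N-\sum_{A\in\Pi_k}\psi_Au_{A,l}\Big\|_{L^1}\le\frac{\mathrm{Lip}(\psi)\,\omega(1)}k.
\]
Let $n>\max(k,l)$. Each $u_{A,l}$ is bounded by the row mass. So by (b) and \eqref{eq:UI}, the sum above is within $m_k\big(1/n+\omega(\omega(1)/n)\big)$ in $L^1$ of a function bounded by $nm_k$ and constant on the classes of $\Pi_n$. Choosing first $k$ and then $n$ large shows that $(u^N)$ is totally bounded in $L^1(I)$.

\step3{The limit.}
Take a diagonal subsequence along which all these functions converge in $L^1$ and almost everywhere, for all $l$ and all monomials $\psi$ (including $1$), and along which each $M^{N,l}$ is Cauchy in cut norm. The cut norm is weak-$*$ lower semicontinuous, so $M^{N,l}$ converges in cut norm to any of its weak-$*$ limit points.

The functions $\psi\otimes h_l$ span a dense subspace of $C(I\times E)$ containing $1$. Thus, for almost every $\xi$, $Q^{N,\xi}$ converges narrowly to a finite measure $Q^\xi$. Since $d_\BL(Q^{N,\xi},Q^\xi)$ is at most the sum of the two masses, \eqref{eq:UI} and Vitali's theorem give $d_{\BL,1}(Q^N,Q)\to0$. Inequality \eqref{eq:network} passes to the limit for continuous $f$. It extends to Borel $f$ by approximation in $L^1$ of the sum of Lebesgue measure and the two label marginals of $Q$.

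Likewise, for almost every $\xi$, $\bar\mu_0^{N,\xi}$ converges vaguely to a measure $\mu_0^\xi$ of mass at most $1$. By (H4), $\int_0^1\mu_0^\xi(\R^d)\,d\xi=1$. So almost every $\mu_0^\xi$ is a probability measure, the convergence is narrow, and \eqref{eq:data} follows.
\end{proof}

We can now say what a solution of \eqref{eq:limit} is. For an $\omega$-network $Q$ and a Borel family $\mu$ in $\mathcal P(\C^d)$ put
\[
b_\xi^{Q,\mu}(t,\gamma)=\iint F_t(\gamma,\gamma',e)\,\mu^{\xi'}(d\gamma')\,Q^\xi(d\xi',de).
\]
By \eqref{eq:network}, changing $\mu$ on a null set of labels changes $b_\xi^{Q,\mu}$ only for a null set of $\xi$. By Lemma \ref{lem:edge}(ii), this drift is bounded by $Cr(\xi)$ and is $Cr(\xi)$-Lipschitz for $\|\cdot\|_t$. Hence, for each $z\in\C^d$, Picard iteration gives a unique solution $x=\mathcal X^{Q,\mu}(\xi,z)$ of
\[
x(t)=z(t)+\int_0^tb_\xi^{Q,\mu}(s,x)\,ds.
\]
It is Borel in $(\xi,z)$ and non-anticipative in $z$. Taking $z=X_0+\sqrt{2\nu}W$, with $X_0\sim\mu_0^\xi$ independent of $W$, yields the strong solution of the SDE with this drift.

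\begin{definition}
The family $\mu$ \emph{solves} \eqref{eq:limit} with datum $(\mu_0,Q)$ if, for almost every $\xi$, this strong solution has law $\mu^\xi$.
\end{definition}

\section{Propagation of independence}\label{sec:indep}

We compare \eqref{eq:marked} with a system of independent agents, following Sznitman's coupling \cite{Szn} as adapted in \cite{CP,JPS}. Let $\bar\mu^N$ solve \eqref{eq:limit} with datum $(\bar\mu_0^N,Q^N)$. It exists by Proposition \ref{prop:wp}, whose proof does not use this section. On $I_i$ neither the drift nor the initial law depends on $\xi$, so $\bar\mu^{N,\xi}$ equals a fixed measure $\bar\mu^i$ there. Define
\[
d\bar X_i=\sum_jb_{ij}(t,\bar X_i)\,dt+\sqrt{2\nu}\,dW_i,\qquad b_{ij}(t,\gamma):=\E\Big[a_{ij}\int F_t(\gamma,\gamma',e_{ij})\,\bar\mu^j(d\gamma')\Big],
\]
with $\bar X_i(0)=X_{i,0}$. Then $\bar X_i$ has law $\bar\mu^i$ and is a function of $(X_{i,0},W_i)$. Let $\bar v_{ij}$ solve \eqref{eq:edge} with inputs $(\bar X_i,\bar X_j,e_{ij})$ and noise $B_{ij}$. Put $D_i(t)=\rho_t(X_i,\bar X_i)$.

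\begin{proposition}[Propagation of independence]\label{prop:indep}
Under Assumption \ref{as:K}, (H1) and (H2),
\[
\frac1N\sum_i\E\|X_i-\bar X_i\|_T+\frac1N\sum_{i,j}\E\Big[a_{ij}\big(\|v_{ij}-\bar v_{ij}\|_T+D_i(T)+D_j(T)\big)\Big]\le C\,\omega\big(y_{CT}(C\eta_N)\big)^{1/2}.
\]
The right side tends to $0$ under (H3). If $\omega$ is linear, it is at most $C\eta_N^{1/2}$.
\end{proposition}

\begin{proof}
Set
\begin{gather*}
H_{ij}(t)=\|v_{ij}-\bar v_{ij}\|_t+(1+\|\bar v_{ij}\|_T)(D_i(t)+D_j(t)),\\
\mathcal D(t)=\frac1N\sum_i\E D_i(t)^2,\qquad\mathcal E(t)=\frac1N\sum_{i,j}\E[a_{ij}H_{ij}(t)^2].
\end{gather*}
We use two consequences of (H1) and Lemma \ref{lem:edge}. First, given $\bar X_i$, the $N$ tuples $(a_{ij},a_{ji},\bar X_j,\bar v_{ij},\bar v_{ji})$, $j\in[N]$, are independent. Second, let $\mathcal H$ be generated by $\mathcal F_0$ and all the $W_k$. Given $\mathcal H$, the law of $\bar v_{ij}$ is $P^{\bar X_i,\bar X_j,e_{ij}}$, so each conditional moment of $\|\bar v_{ij}\|_T$ is bounded by a constant.

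\step1{Fluctuation of the drift.}
Let $Y_{ij}(t)=a_{ij}\bar v_{ij}(t)K(\bar X_i(t),\bar X_j(t))$ and $S_i(t)=\sum_j\big(Y_{ij}(t)-b_{ij}(t,\bar X_i)\big)$. For $j\ne i$ we have $\E[Y_{ij}(t)\,|\,\bar X_i]=b_{ij}(t,\bar X_i)$. Lemma \ref{lem:Lambda}(i) gives $\E\Lambda(Y_{ij})\le C\E\Lambda(a_{ij})$ for all $j$. Since $|b_{ii}|\le C\E a_{ii}$, Lemma \ref{lem:Lambda}(ii) gives $\Lambda(b_{ii})\le C\E\Lambda(a_{ii})$. Applying Lemma \ref{lem:Lambda}(iii) to the terms $j\ne i$, conditionally on $\bar X_i$, we obtain
\begin{equation}\label{eq:S}
\frac1N\sum_i\E\Lambda(S_i(t))\le C\eta_N.
\end{equation}

\step2{Fluctuation of the degrees.}
Let $Z_{ij}=a_{ij}(1+\|\bar v_{ij}\|_T)^2$ and $\hat\kappa_i=\sum_j(Z_{ij}+Z_{ji})$. As $a_{ij}$ is $\mathcal F_0$-measurable, Lemma \ref{lem:edge}(i) gives
\[
\mathcal E(t)\le\frac CN\sum_{i,j}\E\big[Z_{ij}(D_i^2+D_j^2)\big]=\frac CN\sum_i\E[\hat\kappa_iD_i^2].
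\]
The masses are independent of $\bar X_i$, so $\E[\hat\kappa_i\,|\,\bar X_i]\le C\kappa_i$. Also $\E\Lambda(Z_{ij})\le C\E\Lambda(a_{ij})$. By Lemma \ref{lem:Lambda}(iii), $R_i:=\hat\kappa_i-\E[\hat\kappa_i\,|\,\bar X_i]$ therefore satisfies $\frac1N\sum_i\E\Lambda(R_i)\le C\eta_N$. Since $D_i\le1$,
\[
\hat\kappa_iD_i^2\le C\kappa_iD_i^2+|R_i|D_i\le C\kappa_iD_i^2+D_i^2+\Lambda(R_i).
\]
Using \eqref{eq:layer} with $f_i=\E D_i^2$, and $s\le\omega(s)$, we conclude that
\begin{equation}\label{eq:E}
\mathcal E(t)\le C\omega(\mathcal D(t))+C\eta_N.
\end{equation}

\step3{Closing the estimate.}
The noises cancel in $X_i-\bar X_i$, and the derivative $\Delta_i$ of this difference satisfies
\begin{equation}\label{eq:Delta}
|\Delta_i|\le C\sum_ja_{ij}H_{ij}+|S_i|.
\end{equation}
The function $D_i$ is absolutely continuous, with $D_i(0)=0$ and $D_i'\le|\Delta_i|$. Since $D_i\le H_{ij}$,
\[
(D_i^2)'\le C\sum_ja_{ij}H_{ij}^2+2D_i^2+2\Lambda(S_i).
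\]
By \eqref{eq:S} and \eqref{eq:E}, $\mathcal D(t)\le C\eta_N+C\int_0^t\omega(\mathcal D)$. Now \eqref{eq:osgood} and \eqref{eq:E} give $\mathcal E(T)\le C\omega(y_{CT}(C\eta_N))$. The Cauchy-Schwarz inequality yields
\[
\frac1N\sum_{i,j}\E[a_{ij}H_{ij}(T)]\le\big(\omega(1)\mathcal E(T)\big)^{1/2},
\]
which bounds the second sum in the statement. For the first, note that $|x|\le\Lambda(x)+\Lambda(x)^{1/2}$ and $\eta_N\le\omega(1)$. So \eqref{eq:S} gives $\frac1N\sum_i\E|S_i|\le C\eta_N^{1/2}$, and it remains to integrate \eqref{eq:Delta} in time.
\end{proof}

\section{Well-posedness of the limiting system}\label{sec:wp}

\begin{proposition}\label{prop:wp}
Let Assumption \ref{as:K} hold and let $\omega$ be an Osgood modulus. For every $\omega$-network $Q$ and every Borel family $\mu_0$ in $\mathcal P(\R^d)$, system \eqref{eq:limit} has a solution, unique up to null sets of labels.
\end{proposition}

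\begin{proof}
We use Tanaka's pathwise formulation \cite{Tan} and the Picard argument for Osgood vector fields \cite[Chapter 3]{BCD}. Let $m^\xi$ be the law of $X_0+\sqrt{2\nu}W$ with $X_0\sim\mu_0^\xi$. The Borel maps $Y:I\times\C^d\to\C^d$, modulo $m$-null sets, form a complete space for the distance $\mathsf d_T$, where $\mathsf d_t(Y,Y')=\int\rho_t(Y,Y')\,dm$. Put
\[
\mu_Y^\xi=Y(\xi,\cdot)_\#m^\xi,\qquad(\mathcal TY)(\xi,z)(t)=z(t)+\int_0^tb_\xi^{Q,\mu_Y}(s,Y(\xi,z))\,ds.
\]
If $Y$ is a fixed point of $\mathcal T$, then $\mu_Y$ is a solution. Conversely, if $\mu$ is a solution, then $Y=\mathcal X^{Q,\mu}$ is a fixed point with $\mu_Y=\mu$.

By \eqref{eq:FLip}, and \eqref{eq:network} applied to $f(\xi)=\int\rho_s(Y,Y')\,dm^\xi$,
\begin{equation}\label{eq:picard}
\mathsf d_t(\mathcal TY,\mathcal TY')\le C\int_0^t\omega(\mathsf d_s(Y,Y'))\,ds.
\end{equation}
Uniqueness follows from \eqref{eq:osgood}. For existence, fix any $Y$ and let $D(t)=\limsup_{n,k\to\infty}\mathsf d_t(\mathcal T^nY,\mathcal T^kY)$. By \eqref{eq:picard} and Fatou's lemma, $D(t)\le C\int_0^t\omega(D)$, so $D=0$. Thus $(\mathcal T^nY)$ is a Cauchy sequence. Its limit is a fixed point, because $\mathcal T$ is continuous by \eqref{eq:picard}.
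\end{proof}

\section{Stability of the limiting system}\label{sec:stab}

To an $\omega$-network $Q$ and a family $\mu$ we attach the \emph{edge measure}
\[
\M_{Q,\mu}:=d\xi\,Q^\xi(d\xi',de)\,\mu^\xi(d\gamma)\,\mu^{\xi'}(d\gamma')\,P^{\gamma,\gamma',e}(dv)
\]
on $I^2\times E\times\C^d\times\C^d\times\C^1$.

\begin{proposition}[Stability]\label{prop:stab}
Let Assumption \ref{as:K} hold, and let $Q_n,Q$ be $\omega$-networks for the same Osgood modulus. Let $\mu_n,\mu$ solve \eqref{eq:limit} with data $(\mu_{0,n},Q_n)$ and $(\mu_0,Q)$. If $d_{\BL,1}(\mu_{0,n},\mu_0)+d_{\BL,1}(Q_n,Q)\to0$, then
\[
d_{\BL,1}(\mu_n,\mu)\to0\qquad\text{and}\qquad\M_{Q_n,\mu_n}\to\M_{Q,\mu}\ \text{ narrowly}.
\]
\end{proposition}

\begin{proof}
For a Borel family $\lambda$ in $\mathcal P(\C^d)$ put
\[
\mathcal R_n(\lambda)=\int_0^T\!\!\int_0^1\!\!\int\big|b_\xi^{Q_n,\lambda}(t,\gamma)-b_\xi^{Q,\lambda}(t,\gamma)\big|\,\mu^\xi(d\gamma)\,d\xi\,dt.
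\]

\step1{Reduction to $\mathcal R_n(\mu)$.}
Choose $\mathsf W$-optimal couplings of $\mu_{0,n}^\xi$ and $\mu_0^\xi$, measurably in $\xi$ \cite[Corollary 5.22]{Vil}. Drive the corresponding solutions $X_n^\xi$, $X^\xi$ by the same Wiener process, and let $f_t(\xi)=\E\rho_t(X_n^\xi,X^\xi)$. By \eqref{eq:FLip},
\[
\E\big|b_\xi^{Q_n,\mu_n}(t,X_n^\xi)-b_\xi^{Q_n,\mu}(t,X^\xi)\big|\le C\int(f_t(\xi)+f_t(\xi'))\,Q_n^\xi(d\xi',de).
\]
With \eqref{eq:network}, this shows that $D(t)=\int_0^1f_t$ satisfies the hypothesis of \eqref{eq:osgood} with $\eps=d_{\BL,1}(\mu_{0,n},\mu_0)+\mathcal R_n(\mu)$. Hence
\begin{equation}\label{eq:stab}
d_{\BL,1}(\mu_n,\mu)\le2\,y_{CT}\big(d_{\BL,1}(\mu_{0,n},\mu_0)+\mathcal R_n(\mu)\big).
\end{equation}

\step2{$\mathcal R_n(\mu)\to0$.}
Given $\eps>0$, choose a narrowly continuous family $\lambda$ with $d_{\BL,1}(\lambda,\mu)\le\eps$. To obtain one, approximate $\mu$ by a family that is constant on finitely many intervals, and interpolate linearly near the jumps. By \eqref{eq:FLip}, and \eqref{eq:network} with $f(\xi)=\mathsf W(\lambda^\xi,\mu^\xi)$,
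\[
\mathcal R_n(\mu)\le\mathcal R_n(\lambda)+C\omega(\eps).
\]
For fixed $(t,\gamma)$, the function $(\xi',e)\mapsto\int F_t(\gamma,\gamma',e)\lambda^{\xi'}(d\gamma')$ is continuous. Any subsequence has a further subsequence along which $Q_n^\xi\to Q^\xi$ narrowly for almost every $\xi$. Along it the integrand of $\mathcal R_n(\lambda)$ tends to $0$ almost everywhere. It is bounded by $C$ times the sum of the row masses, so it is uniformly integrable by \eqref{eq:UI}. Thus $\mathcal R_n(\lambda)\to0$. Letting $\eps\to0$ and using \eqref{eq:stab} proves the first claim.

\step3{The edge measures.}
Let $\phi\in\BL_1$. By Lemma \ref{lem:edge}, $\int\phi\,dP^{\gamma,\gamma',e}$ is continuous in $(\xi,\xi',e,\gamma,\gamma')$ and $C$-Lipschitz in $(\gamma,\gamma')$ for $\rho_T$. So \eqref{eq:network} gives
\[
|\M_{Q',\mu'}[\phi]-\M_{Q',\lambda}[\phi]|\le C\omega(d_{\BL,1}(\mu',\lambda))
\]
for every $\omega$-network $Q'$ and every family $\mu'$. For $\lambda$ as in Step 2, $\M_{Q_n,\lambda}[\phi]$ is the integral of a fixed continuous function against $d\xi\,Q_n^\xi$, so it converges to $\M_{Q,\lambda}[\phi]$. Hence $\limsup_n|\M_{Q_n,\mu_n}[\phi]-\M_{Q,\mu}[\phi]|\le C\omega(\eps)$ for every $\eps>0$.
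\end{proof}

\section{Proof of the main Theorem \ref{th:main}}\label{sec:proof}

We split the precise form of Theorem \ref{th:main} into two statements. The first holds for all marked systems, and in particular for \eqref{eq:system} through \eqref{eq:embed}. It concerns the empirical measures
\[
\mu^{N,\xi}=\sum_i\one_{I_i}(\xi)\,\delta_{X_i},\qquad\M^N=\sum_{i,j}Na_{ij}\,\one_{I_i\times I_j}\,d\xi\,d\xi'\otimes\delta_{(e_{ij},X_i,X_j,v_{ij})}.
\]

\begin{theorem}\label{th:marked}
Consider \eqref{eq:marked} under Assumption \ref{as:K} and (H1)--(H4). There are deterministic permutations of the agents, a subsequence, a family $\mu_0$ and an $\omega$-network $Q$, none of which depends on $K$, $\nu$ or $T$, such that \eqref{eq:data} holds.

Along any sequence for which \eqref{eq:data} holds, the unique solution $\mu$ of \eqref{eq:limit} with datum $(\mu_0,Q)$ satisfies
\begin{gather}
d_{\BL,1}(\E\mu^N,\mu)\to0,\qquad\E\,d_\BL(\mu^N,\mu)\to0,\label{eq:conv-agents}\\
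d_\BL(\M^N,\M_{Q,\mu})\to0\quad\text{in probability}.\label{eq:conv-edges}
\end{gather}
Suppose moreover that, for some $p\in[1,\infty)$, the variables $(|X_{i,0}|+\sum_ja_{ij})^p$, with $i$ uniform in $[N]$, are uniformly integrable. Then
\begin{equation}\label{eq:conv-Wp}
\int_0^1\mathcal W_p(\E\mu^{N,\xi},\mu^\xi)^p\,d\xi\to0,\qquad\E\,\mathcal W_p(\mu^N,\mu)^p\to0.
\end{equation}
\end{theorem}

The second statement concerns \eqref{eq:system}. For $(\xi,\xi')\in I_i\times I_j$ let
\[
q_0^{N,\xi,\xi'}=\Law(Nw_{ij,0})\in\mathcal P(\R),\qquad\bq^{N,\xi,\xi'}=\delta_{Nw_{ij}(\cdot)}\in\mathcal P(\C^1).
\]
A $\mathcal P(\R)$-valued probability-graphon $p$ on $I$ lifts to a $\mathcal P(\C^1)$-valued one on $\Theta:=I\times\C^d$, given by
\[
(\cL p)^{(\xi,\gamma),(\xi',\gamma')}=\int_\R\Law(U^{\gamma,\gamma',u})\,p^{\xi,\xi'}(du).
\]
The idea of enlarging the labels by the randomness of the agents comes from \cite{FZ,Zhou}.

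\begin{theorem}\label{th:cut}
Consider \eqref{eq:system} under Assumptions \ref{as:K}--\ref{as:X}. The permutations and the subsequence in Theorem \ref{th:marked} can be chosen so that the following also holds.
\begin{enumerate}[label=(\roman*)]
\item There is a probability-graphon $q_0$ with $d_\square(q_0^N,q_0)\to0$ and
\begin{equation}\label{eq:split}
Q^\xi=\br u\,q_0^{\xi,\xi'}(du)\,d\xi'+Q_\infty^\xi,
\end{equation}
where $Q_\infty^\xi$ is carried by $I\times E_\infty$. If the $Nw_{ij,0}$, with $(i,j)$ uniform in $[N]^2$, are uniformly integrable, then $Q_\infty=0$.
\item Let $\hat\bq=\cL q_0$, on the probability space $(\Theta,\mu)$, and let $\bq^{\xi,\xi'}=\iint\hat\bq^{(\xi,\gamma),(\xi',\gamma')}\mu^\xi(d\gamma)\mu^{\xi'}(d\gamma')$. Then
\begin{equation}\label{eq:conv-cut}
\E\,d_\BL(\bq^N,\bq)\to0,\qquad d_\square(\E\bq^N,\bq)\to0,\qquad\E\,\delta_\square(\bq^N,\hat\bq)\to0.
\end{equation}
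\end{enumerate}
\end{theorem}

Evaluation at time $t$ is $1$-Lipschitz on $\C^1$. So \eqref{eq:conv-cut} also holds for the time marginals $q_t^N$, $q_t$, $\hat q_t$, with $\sup_{t\le T}$ inside the expectations.

\begin{proof}[Proof of Theorem \ref{th:marked}]
The first assertion is Proposition \ref{prop:compact}. Assume now \eqref{eq:data}. Let $m^N$ and $\bar\M^N$ be defined like $\mu^N$ and $\M^N$, with $(\bar X_i,\bar v_{ij})$ in place of $(X_i,v_{ij})$. Then $\E m^N=\bar\mu^N$. By Proposition \ref{prop:stab},
\begin{equation}\label{eq:means}
d_{\BL,1}(\bar\mu^N,\mu)\to0,\qquad\M_{Q^N,\bar\mu^N}\to\M_{Q,\mu},
\end{equation}
and by Proposition \ref{prop:indep},
\begin{equation}\label{eq:bars}
\E\,d_{\BL,1}(\mu^N,m^N)+\E\,d_\BL(\M^N,\bar\M^N)\to0.
\end{equation}
Narrow convergence is determined by countably many functions in $\BL_1$ \cite[Section 5.1]{AGS}. Convergence in probability of random measures can therefore be checked one function $\phi\in\BL_1$ at a time.

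\step1{The agents.}
The first limit in \eqref{eq:conv-agents} follows from \eqref{eq:means} and \eqref{eq:bars}. The $\bar X_i$ are independent, so $\mathrm{Var}(m^N[\phi])\le1/N$. Hence $m^N\to\mu$ in probability, and the second limit follows since $d_\BL\le2$.

\step2{The edges.}
The terms of $\bar\M^N$ with $i=j$ or $a_{ij}>1$ have expected total mass at most $\eta_N+\eta_N^{1/2}$. Off the diagonal blocks, $\E\bar\M^N$ coincides with $\M_{Q^N,\bar\mu^N}$, by (H1) and Lemma \ref{lem:edge}(iii). On the diagonal blocks the two measures have the same mass. Thus $\E\bar\M^N[\phi]\to\M_{Q,\mu}[\phi]$.

After discarding those terms, $\bar\M^N[\phi]$ becomes $\frac1N\sum_{i<j}\zeta_{\{i,j\}}$, where
\[
|\zeta_{\{i,j\}}|\le a_{ij}\one_{a_{ij}\le1}+a_{ji}\one_{a_{ji}\le1}.
\]
Variables indexed by disjoint pairs are independent. For distinct $i,j,k$, (H1) gives
\[
|\mathrm{Cov}(\zeta_{\{i,j\}},\zeta_{\{i,k\}})|\le2\,\E(a_{ij}+a_{ji})\,\E(a_{ik}+a_{ki}).
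\]
Since $\kappa_i\le N\omega(1/N)$, the variance of the sum is at most
\[
\frac{2\eta_N}N+\frac2{N^2}\sum_i\kappa_i^2\le\frac{2\eta_N}N+2\omega(1)\,\omega(1/N)\to0.
\]
With \eqref{eq:bars}, this proves \eqref{eq:conv-edges}.

\step3{Wasserstein distances.}
Let $J_i=1+|X_{i,0}|+\sum_ja_{ij}$. We have
\[
\|X_i\|_T\le|X_{i,0}|+LT\sum_ja_{ij}\|v_{ij}\|_T+\sqrt{2\nu}\|W_i\|_T.
\]
Minkowski's inequality and Lemma \ref{lem:edge}(i) give $\E[\|X_i\|_T^{2p}\,|\,\mathcal F_0]\le CJ_i^{2p}$. For all $R,R'>0$ it follows that
\[
\E\big[\|X_i\|_T^p\one_{\|X_i\|_T>R}\big]\le C\,\E\big[J_i^p\one_{J_i>R'}\big]+C(R')^{2p}R^{-p}.
\]
So $\|\gamma\|_T^p$ is uniformly integrable under the measures $\E\mu^N$, and hence integrable under $\mu$. In any metric space, with $|x|$ the distance to a base point and $R\ge1$,
\[
d(x,x')^p\le(2R)^p\big(1\wedge d(x,x')\big)+2^p\big(|x|^p\one_{|x|>R}+|x'|^p\one_{|x'|>R}\big).
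\]
Integrate this against $\mathsf W$-optimal couplings, use \eqref{eq:conv-agents}, and let $R\to\infty$. This gives \eqref{eq:conv-Wp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cut}]
Let $(f_l)$ enumerate the nets in \eqref{eq:net} for $\mathcal Y=\R$, $S=[-n,n]$ and $\eps=1/n$, $n\ge1$. We apply Proposition \ref{prop:compact} with $M^{N,l}=q_0^N[f_l]$, and keep the notation of the previous proof.

\step1{The initial network.}
Since $a_{ij}\theta(e_{ij})=1/N$, we have $d\xi\,\theta Q^{N,\xi}=q_0^{N,\xi,\xi'}(du)\,d\xi\,d\xi'$. The narrow limit $d\xi\,\theta Q^\xi$ is carried by $I^2\times\R$, and its marginal on $I^2$ is Lebesgue measure. Its disintegration defines $q_0$ and gives \eqref{eq:split}. By \eqref{eq:UI},
\begin{equation}\label{eq:moment}
\iint q_0^N[\br\cdot]\le C,\qquad\iint q_0[\br\cdot]\le C.
\end{equation}
The function $\theta f_l$, extended by $0$, is continuous on $E$. So $q_0^N[f_l]\to q_0[f_l]$ against continuous functions on $I^2$, which identifies the cut limit of $M^{N,l}$. Now \eqref{eq:net} and \eqref{eq:moment} give $d_\square(q_0^N,q_0)\to0$. Since $\{\theta<1/R\}$ is open,
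\[
\int_0^1Q_\infty^\xi(I\times E)\,d\xi\le\liminf_N\frac1{N^2}\sum_{i,j}\E\big[\br{Nw_{ij,0}}\one_{\br{Nw_{ij,0}}>R}\big]
\]
for every $R$. This proves (i).

Next let $f\in C_b(I^2\times\C^1)$. The function $\phi=\theta(e)f(\xi,\xi',v/\theta(e))$, extended by $0$, is bounded and continuous. We have $\M^N[\phi]=\bq^N[f]$ and $\M_{Q,\mu}[\phi]=\bq[f]$. So the first limit in \eqref{eq:conv-cut} follows from \eqref{eq:conv-edges}.

\step2{Continuity of the lift.}
Let $\mathcal K$ be a tight set of probability measures on $\Theta$ whose first marginal is Lebesgue measure. We claim that
\begin{equation}\label{eq:lift}
\eps_N(\mathcal K):=\sup_{m\in\mathcal K}d_{\square,m}(\cL q_0^N,\cL q_0)\to0.
\end{equation}
Given $\eps>0$, choose a compact $S\subset\C^d$ with $m(I\times S)\ge1-\eps$ for all $m\in\mathcal K$. Split $S$ into Borel sets $S_1,\dots,S_n$ of diameter at most $\eps$, and pick $\gamma_k\in S_k$. For $f\in\BL_1(\C^1)$ let $g(\gamma,\gamma',u)=\E f(U^{\gamma,\gamma',u})$. For $|\phi|,|\psi|\le1$ on $\Theta$, put $\phi_k(\xi)=\int_{S_k}\phi(\xi,\gamma)m^\xi(d\gamma)$, and define $\psi_k$ likewise. By \eqref{eq:U} and \eqref{eq:moment},
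\begin{align*}
\Big|\iint(\cL q_0^N-\cL q_0)[f]\,\phi\,\psi\,dm\,dm\Big|
&\le C\eps+\sum_{k,l=1}^n\Big|\iint(q_0^N-q_0)[g(\gamma_k,\gamma_l,\cdot)]\,\phi_k(\xi)\psi_l(\xi')\,d\xi\,d\xi'\Big|\\
&\le C\eps+Cn^2d_\square(q_0^N,q_0).
\end{align*}
This proves \eqref{eq:lift}.

\step3{The expected network.}
Define $\bar\bq^N$ like $\bq^N$, from the paths $\bar u_{ij}=Na_{ij}\bar v_{ij}$. By Proposition \ref{prop:indep},
\begin{equation}\label{eq:qbar}
\E\,d_\square(\bq^N,\bar\bq^N)\le\frac1N\sum_{i,j}\E\big[a_{ij}\|v_{ij}-\bar v_{ij}\|_T\big]\to0.
\end{equation}
Outside the diagonal blocks, whose area is $1/N$, we have $\E\bar\bq^{N,\xi,\xi'}=\iint\cL q_0^N\,d\bar\mu^{N,\xi}d\bar\mu^{N,\xi'}$. The sequence $(\bar\mu^N)$ converges, so it is tight. By \eqref{eq:lift}, replacing $q_0^N$ by $q_0$ in this formula costs $o(1)$ in $d_\square$. By \eqref{eq:U}, replacing next $\bar\mu^N$ by $\mu$ costs at most
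\[
\iint2\wedge\Big(C\,q_0^{\xi,\xi'}[\br\cdot]\big(d_\BL(\bar\mu^{N,\xi},\mu^\xi)+d_\BL(\bar\mu^{N,\xi'},\mu^{\xi'})\big)\Big)\,d\xi\,d\xi'.
\]
The integrand is bounded and tends to $0$ in measure. This proves the second limit in \eqref{eq:conv-cut}.

\step4{The random network.}
The map sending $\xi\in I_i$ to $(\xi,\bar X_i)$ identifies $(I,d\xi)$ with $(\Theta,m^N)$. Under this identification, $\cL q_0^N$ equals on $I_i\times I_j$ the law of $\bar u_{ij}$ given $\bar X=(\bar X_k)_k$. Given $\bar X$, the pairs $(\bar u_{ij},\bar u_{ji})$, $i\le j$, are independent. The cut norm of a matrix is attained at one of $4^N$ pairs of sign vectors. So for $f\in\BL_1(\C^1)$, Hoeffding's inequality gives
\[
\mathbb P\big(\|\bar\bq^N[f]-\cL q_0^N[f]\|_{\square,m^N}>\eps\big)\le2\cdot4^Ne^{-\eps^2N^2/32}.
\]
Both probability-graphons have expected average $\iint\E\bar\bq^N$, and these measures are tight because they converge by Step 3. Thus \eqref{eq:net} and \eqref{eq:qbar} give $d_{\square,m^N}(\bq^N,\cL q_0^N)\to0$ in probability.

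Any subsequence has a further subsequence along which this limit and $m^N\to\mu$ both hold almost surely. Fix such an outcome. The set $\mathcal K$ formed by $\mu$ and these $m^N$ is tight. By Skorokhod's theorem, an auxiliary space carries variables $Z_N\sim m^N$ and $Z\sim\mu$ with $Z_N\to Z$ almost surely. Let $((Z_N')_N,Z')$ be an independent copy, and write $\E'$ for the auxiliary expectation. Using the law of $(Z_N,Z)$ as a coupling, we get for every $n$ in the subsequence
\[
\delta_\square(\bq^N,\hat\bq)\le d_{\square,m^N}(\bq^N,\cL q_0^N)+\eps_N(\mathcal K)+2\eps_n(\mathcal K)+\E'd_\BL\big((\cL q_0^n)^{Z_N,Z_N'},(\cL q_0^n)^{Z,Z'}\big).
\]
Since $q_0^n$ is a step function, \eqref{eq:U} shows that $\cL q_0^n$ is continuous at $\mu\otimes\mu$-almost every point. So the last term vanishes as $N\to\infty$. Letting then $n\to\infty$, we find $\delta_\square(\bq^N,\hat\bq)\to0$ for this outcome. Hence the convergence holds in probability, and in mean because $\delta_\square\le2$.
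\end{proof}

\begin{remark}[The labels must be enlarged]
The probability-graphon $q_t$, which is the one found in \cite{CP}, is not in general the cut limit of $q_t^N$. Take $d=1$, $\nu>0$, $K=\Sigma=0$, $\Gamma(x,y,w)=\sin x$, zero initial data and $0<t\le1$. Then $Nw_{ij}(t)=Z_i:=\int_0^t\sin X_i(s)\,ds$, and the $Z_i$ are i.i.d.\ and centered. If $f\in\BL_1$ is the identity on $[-1,1]$, then $q_t[f]=0$, whereas $\|q_t^N[f]\|_\square=\frac1N\sum_i|Z_i|\to\E|Z_1|>0$.
\end{remark}

\section{Special cases, an extension and sharpness}\label{sec:special}

\subsection{Special cases}\leavevmode

\topic{Dense networks.}
The hypotheses of \cite[Theorem 6.1]{CP} imply Assumptions \ref{as:K}--\ref{as:X} and the integrability condition of Theorem \ref{th:marked} with $p=2$. Under \eqref{eq:dense} we have $Q_\infty=0$, and $q_0$ is carried by $[-W,W]$. For $\Sigma=0$, $\br u\Phi_t(\gamma,\gamma',u)$ is the flow of the weight equation, so \eqref{eq:limit} is the limiting system of \cite{CP}. The four limits of that theorem follow from \eqref{eq:conv-Wp} and the first two limits in \eqref{eq:conv-cut}.

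\topic{Heavy-tailed weights.}
Let the $Nw_{ij,0}$ be i.i.d.\ copies of an integrable variable $u$. Then \eqref{eq:degree} holds with a linear modulus, and the sum in \eqref{eq:lindeberg} equals $\E[|u|(1\wedge|u|/N)]\to0$. If $\E u^2<\infty$, Proposition \ref{prop:indep} gives the rate $N^{-1/2}$. For such data, \cite{FZ} requires $u$ to be sub-Gaussian and gives the rate $N^{-1/2}e^{C\sqrt{\log N}}$.

\topic{Non-linear plasticity on a sparse graph.}
Let $(A_{ij})$ be an adjacency matrix and let $d_N\to\infty$. Take $a_{ij}=A_{ij}/d_N$, $E=[-1,1]$, $v_0(e)=e$, $\Gamma_e=\Gamma$ and $\Sigma_e=\Sigma$. Then \eqref{eq:marked} reads
\[
dX_i=\frac1{d_N}\sum_jA_{ij}v_{ij}K(X_i,X_j)\,dt+\sqrt{2\nu}\,dW_i,\qquad dv_{ij}=\Gamma(X_i,X_j,v_{ij})\,dt+\Sigma(X_i,X_j,v_{ij})\,dB_{ij}.
\]
Here (H2) implies $\eta_N\le\omega(1)/d_N$. So Theorem \ref{th:marked} applies to all deterministic graphs with in- and out-degrees $O(d_N)$, however slowly $d_N$ grows. It also applies to directed or undirected Erd\H{o}s-R\'enyi graphs of mean degree $d_N$.

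\topic{Static weights and affine plasticity.}
If $\Gamma=\Sigma=0$, then $\Phi_t=v_0(e)$. By It\^o's formula, the time marginals of $\mu$ solve the Vlasov-Fokker-Planck equation with the signed kernel $\int_Ev_0(e)\,Q^\xi(d\xi',de)$. We recover the convergence statement of \cite{JPS}, now for unbounded degrees and without initial densities.

If $\Gamma$ is affine in $w$, so is every $\Gamma_e$. Taking expectations in \eqref{eq:edge} then shows that $\Phi_t$ does not involve $\Sigma_e$. Weight noise thus has no effect on the limiting law of the agents, as predicted in \cite[Conjecture 2.1]{Zhou}. For dense networks this was observed in \cite{CP} with bounded noises.

\subsection{An extension to dependent initial data}
Deterministic data satisfy (H1). By conditioning, we can therefore allow any dependence, at the price of a random limit.

\begin{corollary}\label{cor:dependent}
Consider \eqref{eq:marked} under Assumption \ref{as:K} and (H4), with initial data of arbitrary joint law. Assume that $\hat\eta_N:=\frac1N\sum_{i,j}\Lambda(a_{ij})\to0$ in probability. Assume also that, for an Osgood modulus $\omega$ and a tight sequence of $\mathcal F_0$-measurable variables $R_N\ge1$,
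\[
\frac1N\sum_{i\in S}\sum_j(a_{ij}+a_{ji})\le R_N\,\omega(|S|/N)\quad\text{for all }S\subset[N].
\]
Then, after an $\mathcal F_0$-measurable relabeling and along a subsequence, $(\mu^N,\M^N)$ converges in law to $(\mu,\M_{Q,\mu})$, where $\mu$ solves \eqref{eq:limit} with a random datum $(\mu_0,Q)$.
\end{corollary}

\begin{proof}
Given $\mathcal F_0$, the system has deterministic data. Relabel it by Proposition \ref{prop:compact}, which does not change the conditional law of the noises, and call its datum $z_N$. By (H4), the random measures $\frac1N\sum_i\delta_{X_{i,0}}$ lie in a fixed compact subset of $\mathcal P(\R^d)$ with probability arbitrarily close to $1$. So Proposition \ref{prop:compact} shows that $(z_N,R_N,\hat\eta_N)$ is tight, for the separable metric in \eqref{eq:data}. By the theorems of Prokhorov and Skorokhod, we may assume that a subsequence converges almost surely. For almost every outcome, Theorem \ref{th:marked} applies to the conditional system, with the modulus $(\sup_NR_N)\,\omega$. Integrating over the outcomes gives the claim.
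\end{proof}

By Jensen's inequality, the two conditions on the weights hold for \eqref{eq:system} whenever $\sup_{N,i,j}\E e^{\alpha N|w_{ij,0}|}<\infty$ for some $\alpha>0$.

\subsection{Sharpness of the assumptions}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For (i), we build a chain of populations of doubling sizes. Along it, the random position of a single agent affects a positive fraction of the system in arbitrarily short time.

\step1{The network.}
Let $R_n=2^n\omega(2^{-n-1})/12$. This sequence is non-decreasing by concavity. Moreover $\sum_n1/R_n<\infty$, because $\int_{2^{-n-2}}^{2^{-n-1}}ds/\omega(s)\ge1/(48R_n)$. Set $r_0=R_0$ and $r_{n+1}=\min(\frac32r_n,R_{n+1})$. Then $r_n\le R_n$ and $r_n\le r_{n+1}\le\frac32r_n$. Also $1/r_n\le\sum_{m\le n}(2/3)^{n-m}/R_m$, so that
\begin{equation}\label{eq:summable}
\sum_n1/r_n<\infty.
\end{equation}
For $N=2^M$, split $[N]$ into sets $A_0,\dots,A_M$ with $|A_n|=2^{M-n-1}$ for $n<M$ and $|A_M|=1$. Put $w_{ij}=r_n/|A_{n+1}|$ for $i\in A_n$ and $j\in A_{n+1}$, and let all other weights vanish. Then $\deg_i\le3r_n$ on $A_n$. If $2^{-m-1}<|S|/N\le2^{-m}$, it follows that
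\[
\frac1N\sum_{i\in S}\deg_i\le3r_m2^{-m}+3\sum_{n>m}2^{-n}r_n\le12\,r_m2^{-m}\le\omega(|S|/N).
\]
This is \eqref{eq:degree}. The sum in \eqref{eq:lindeberg} is at most $\sum_{n<M}2^{-n}r_n\min(1,r_n/|A_{n+1}|)$, which tends to $0$ by dominated convergence.

\step2{The dynamics.}
Choose $\alpha,\beta\in C_c^\infty(\R;[0,1])$ with
\[
\alpha=0\text{ on }(-\infty,1],\quad\alpha=1\text{ on }[2,5],\qquad\beta=1\text{ on }[-1,3],\quad\beta=0\text{ on }[4,\infty),
\]
and set $k(z)=\big(\alpha(-z_2)\beta(z_1),\ \alpha(-z_1)\beta(z_2)\big)$. For $i\in A_n$, write $X_i=(x_i,y_i)$ if $n$ is even and $X_i=(y_i,x_i)$ if $n$ is odd. For $i\in A_n$ with $n<M$, the equations become
\[
\dot x_i=\frac{r_n}{|A_{n+1}|}\sum_{j\in A_{n+1}}\alpha(x_j-y_i)\beta(x_i-y_j),\qquad
\dot y_i=\frac{r_n}{|A_{n+1}|}\sum_{j\in A_{n+1}}\alpha(y_j-x_i)\beta(y_i-x_j).
\]
The agent in $A_M$ does not move. Draw all the initial states independently from a smooth density supported in $[0,1]^2$. Then toss an independent fair coin and, on heads, add $3$ to the coordinate $x$ of the agent in $A_M$.

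On tails, all the factors $\alpha$ vanish and no agent moves. On heads, each $x_i$ is non-decreasing, and downward induction on $n$ shows that each $y_i$ is constant and that $x_i\le5$. Suppose that $x_j\ge3$ for all $j\in A_{n+1}$ from some time on. From that time, every $i\in A_n$ has $\dot x_i=r_n$ as long as $x_i\le3$. Hence $x_i\ge3$ on $A_n$ from time $\sum_{m\ge n}3/r_m$ on.

By \eqref{eq:summable}, this time is at most $T$ for all $n\ge n_0$, with $n_0$ independent of $N$. Let $f\ge0$ be a bounded Lipschitz function that vanishes on $[0,1]^2$ and equals $1$ on $\{\max(z_1,z_2)\ge3\}$. For $M\ge n_0$, the average $\frac1N\sum_if(X_i(T))$ is $0$ on tails and at least $2^{-n_0}$ on heads. This proves (i).

\step3{Necessity of the Lindeberg condition.}
Take $K(x,y)=(0,\sin y_1)$ and $X_{i,0}=(\sigma_i\pi/2,0)$, with independent symmetric signs $\sigma_i$. If \eqref{eq:conv-agents} holds, then almost every $\mu_0^\xi$ is the common law of the $X_{i,0}$. The first coordinates are constant in time and $\Phi_t=v_0(e)$. So the drift in \eqref{eq:limit} vanishes whatever $Q$ is, and the second coordinate is zero under $\mu$.

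In the particle system, the second coordinate of $X_i(T)$ is $T\sum_jw_{ij}\sigma_j$. By conditioning on all the signs but one, we see that its modulus is at least $T\max_j|w_{ij}|$ with probability at least $1/2$. Thus \eqref{eq:conv-agents} forces $\frac1N\sum_if_i\to0$, where $f_i=1\wedge\max_j|w_{ij}|$. As in \eqref{eq:layer},
\[
\frac1N\sum_{i,j}\Lambda(w_{ij})\le\frac1N\sum_if_i\deg_i\le\omega\Big(\frac1N\sum_if_i\Big)\to0.
\]
This proves (ii).
\end{proof}

\begin{remark}[Moment bounds on the degrees do not suffice]\label{rem:JPS}
Step 2 uses only \eqref{eq:summable}, so we may take $r_n=(n+1)^{1+\eps}$. Then $\frac1N\sum_i\exp(\deg_i^{\,s})$ is bounded for every $s<1/(1+\eps)$. Moreover, for every $p$,
\[
\frac1N\sum_i\max_j|w_{ij}|^{1/p}\le\sum_{n<M}2^{-n}\big(r_n/|A_{n+1}|\big)^{1/p}\to0.
\]
So \eqref{eq:JPSp} holds for every $p>1$, and the kernel and the initial densities satisfy the hypotheses of \cite[Theorem 1.1]{JPS}. Yet there is no deterministic limit. In particular, an exponential moment of the degrees is enough in Theorem \ref{th:main}, and no stretched exponential moment is.
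\end{remark}

\begin{remark}[Noise does not restore uniqueness]
The Osgood condition is also sharp for Proposition \ref{prop:wp}, for every $\nu\ge0$. Let $d=1$ and $K(x,y)=\tanh y$, let $E$ be a point with $v_0=1$ and $\Gamma=\Sigma=0$, and let $\mu_0^\xi=\delta_0$. Put $J_n=(2^{-n-1},2^{-n}]$. For $\xi\in J_n$, let $Q^\xi$ be $r_n$ times the uniform law on $J_{n+1}$. The computation in Step 1 shows that $Q$ is an $\omega$-network.

The processes $X(t,\xi)=x_n(t)+\sqrt{2\nu}W(t,\xi)$, $\xi\in J_n$, solve \eqref{eq:limit} whenever
\[
\dot x_n=r_n\,h_t(x_{n+1}),\qquad x_n(0)=0,\qquad h_t(x):=\E\tanh(x+\sqrt{2\nu}W(t)).
\]
One solution is $x_n\equiv0$. For another, set $x_M\equiv1$ and solve downward. We have $0\le\dot x_n\le r_n$, and $h_t\ge c>0$ on $[1,\infty)$ for $t\le T$. So $x_n(T)\ge1$ whenever $n\le M$ and $\sum_{m\ge n}1/(cr_m)\le T$. Letting $M\to\infty$, the Arzel\`a-Ascoli theorem and a diagonal argument give a non-zero solution.
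\end{remark}

\begin{thebibliography}{99}

\bibitem{ADW} R. Abraham, J.-F. Delmas and J. Weibel, \emph{Probability-graphons: limits of large dense weighted graphs}, arXiv:2312.15935.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{Ayi} N. Ayi, \emph{Mean-field limits for interacting particle systems on general adaptive dynamical networks}, arXiv:2601.03742.

\bibitem{BS} \'A. Backhausz and B. Szegedy, \emph{Action convergence of operators and graphs}, Canad. J. Math. \textbf{74} (2022), 72--121.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. \textbf{36} (1965), 299--303.

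\bibitem{CP} J. Cabrera-Nyst and D. Poyato, \emph{Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks}, arXiv:2606.21556.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987), 667--689.

\bibitem{FZ} N. Fournier and D. Zhou, \emph{Mean-field theory via dissociated arrays for particle systems interacting through noisy weights}, arXiv:2606.12135.

\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GKX} M. A. Gkogkas, C. Kuehn and C. Xu, \emph{Mean field limits of co-evolutionary signed heterogeneous networks}, European J. Appl. Math. \textbf{37} (2026), 643--686.

\bibitem{GR} J. Greb\'ik and I. Rocha, \emph{Fractional isomorphism of graphons}, Combinatorica \textbf{42} (2022), 365--404.

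\bibitem{JPS} P.-E. Jabin, D. Poyato and J. Soler, \emph{Mean-field limit of non-exchangeable systems}, Comm. Pure Appl. Math. \textbf{78} (2025), 651--741; arXiv:2112.15406.

\bibitem{KX} C. Kuehn and C. Xu, \emph{Vlasov equations on digraph measures}, J. Differential Equations \textbf{339} (2022), 261--349.

\bibitem{LS07} L. Lov\'asz and B. Szegedy, \emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. \textbf{17} (2007), 252--270.

\bibitem{LS10} L. Lov\'asz and B. Szegedy, \emph{Limits of compact decorated graphs}, arXiv:1010.5155.

\bibitem{Rys} K. Ryszewska, \emph{The mean-field limit of non-exchangeable particle systems with non-conservative dynamics and adaptive weights}, arXiv:2607.21110.

\bibitem{Szn} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Tan} H. Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 469--488.

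\bibitem{Throm} S. Throm, \emph{Mean field limit for interacting systems on co-evolving networks}, arXiv:2507.21312.

\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Zhou} D. Zhou, \emph{Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma}, arXiv:2506.13587.

\end{thebibliography}

\end{document}
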